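# Fractal Floquet Eigenstates in a Class of Driven SU(2) Systems: Rigorous Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Floquet eigenstates of the double-kicked top have been reported, on numerical grounds, to be fractal. We prove this for every badly approximable twist, including the golden-mean value used in simulations. At every kick strength, the mean information dimension stays strictly between 0 and 1 as the spin $J$ grows. Below a $J$-independent kick strength, all but a vanishing fraction of the eigenstates satisfy $d_*\le D_q\le 2/3$ asymptotically, for all $q\ge1$ and some $d_*>0$. No ensemble average is needed. The mechanism is Stark confinement in a critical quasiperiodic chain. We also show that the $J_x$–$J_y$ model, previously assigned to the unitary class, has an exact time-reversal symmetry.

## I. Introduction

A butterfly spectrum suggests eigenstates that are neither localized nor ergodic. Wang and Gong found such Floquet spectra in a class of driven SU(2) systems, the double-kicked top model (DKTM) [1]. Bandyopadhyay, Wang and Gong then computed the inverse participation ratios

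$$P_q=\sum_m|\psi_m|^{2q}$$

of its eigenstates in the $J_z$ basis [2]. Their fits of $\langle\ln P_2\rangle$, for dimensions up to about 3200, gave $D_2$ between 0.17 and 0.28. They interpreted this by analogy with the Anderson transition.

Later work on these eigenstates has also been numerical. Sharma, Bandyopadhyay and Guha Sarkar studied a truncated effective Hamiltonian and concluded that localized states dominate [3]. To our knowledge, neither $D_2>0$ nor $D_2<1$ has been proved for the DKTM at any nonzero kick strength.

More is known for static quasiperiodic chains. Becker, Jitomirskaya and Krasovsky wrote the critical Harper operator as a tridiagonal matrix with arbitrarily weak bonds. They used these bonds to bound the dimension of its spectrum by $1/2$, and did the same for extended Harper operators [4]. Positive dimension of the critical Harper spectrum [5] and diffusive transport [6] are known for almost every frequency. Localization by a weak field at the critical point has been studied numerically [7]. These results do not cover the DKTM, whose Floquet operator has hopping of unbounded range with a position-dependent strength.

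Our main finding is a pair of power-law bounds for the eigenstates of the exact Floquet operator. They hold wherever the local kick strength is below a constant $k_0$. In that region no amplitude exceeds a negative power of $J$, and the amplitudes are negligible outside about $J^{2/3}$ sites. The region is the whole sphere for weak kicks, and it contains two polar caps of fixed area for every kick strength.

Section II states the results and reduces the model locally to a tridiagonal chain. Section III proves that eigenstates spread, and Sec. IV proves that they are confined. Section V derives the fractal dimensions, and Sec. VI discusses what remains open. The reduction is constructed in the Appendix.

## II. Fractal dimensions of the Floquet eigenstates

### A. Models and results

Consider, in dimension $N=2J+1$,

$$F=e^{i\mu J_z^2}\,e^{-i\alpha J_x}\,e^{-i\mu J_z^2}\,e^{-i\alpha(J_x\cos\varphi+J_y\sin\varphi)} .$$

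The choices $\varphi=0$ and $\varphi=\pi/2$ are the $J_x$–$J_x$ and $J_x$–$J_y$ models of Ref. [2]. As there, $\mu=\eta/2J$ and $k=\alpha J>0$ are fixed as $J\to\infty$. We assume

$$|\sin n\mu|\ge\kappa/n\qquad(n\ge1)\tag{1}$$

for some $\kappa>0$. The value $\mu=\pi(\sqrt5-1)/4$ of Ref. [2] satisfies this, because $\mu/\pi$ is a quadratic irrational.

We write eigenvalues as $e^{-i\omega}$ with $|\omega|\le\pi$. Define the local kick strength and the caps by

$$K_m=k\sqrt{1-m^2/J^2},\qquad \mathcal C=\{m:K_m\le k_0\}.$$

The caps contain an asymptotic fraction $\rho$ of the sites. Here $\rho=1$ for $k\le k_0$, and $\rho=1-\sqrt{1-k_0^2/k^2}>0$ otherwise. Let $\mathcal C_\epsilon$ be the part of $\mathcal C$ with $\epsilon\le|m|/J\le1-\epsilon$.

**Theorem 1.** *There are $k_0,d_*>0$, depending only on $\kappa$, with the following property. Given $k,\epsilon>0$ and $p\ge1$, there is a $C$ such that, for all large $J$, every normalized eigenstate with $|\omega|\ge\epsilon$ satisfies:*

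*(a) $|\psi_m|^2\le CJ^{-d_*}$ for all $m\in\mathcal C$;*

*(b) $|\psi_m|\le CJ^{-p}$ for all but at most $CJ^{2/3}\ln^2J$ sites $m\in\mathcal C_\epsilon$.*

For an eigenstate $\psi$ put

$$D_q^\psi=\frac{\ln P_q}{(1-q)\ln N},\qquad D_1^\psi=-\frac{\sum_m|\psi_m|^2\ln|\psi_m|^2}{\ln N}.$$

Let $D_q=\langle D_q^\psi\rangle$ be the average over any orthonormal eigenbasis. Thus $D_2=-\langle\ln P_2\rangle/\ln N$.

**Theorem 2.** *(a) For every $k>0$, as $J\to\infty$,*

$$\rho\,d_*-o(1)\le D_1\le1-\rho/3+o(1).$$

*The upper bound also holds for $D_q$ with $q>1$. Moreover, $\langle P_2\rangle\ge cJ^{-2/3}/\ln^2J$ for some $c>0$.*

*(b) For $0<k\le k_0$, all but $o(N)$ eigenstates satisfy*

$$d_*-o(1)\le D_q^\psi\le 2/3+o(1)\qquad\text{for all }q\ge1 .$$

Below, $c$ and $C$ are positive constants that may change from line to line. We use two standard consequences of Eq. (1).

- *Separation:* any $n$ consecutive points of an orbit $\theta+l\mu$ are $\kappa/n$-separated modulo $\pi$.
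- *Density:* they meet every arc of length $C/n$ modulo $2\pi$.

### B. Time-reversal symmetry

Put $\Gamma=e^{i(\mu J_z^2+\varphi J_z)/2}$ and $X=\Gamma\alpha J_x\Gamma^{-1}$. The second rotation in $F$ equals $e^{-i\varphi J_z}e^{-i\alpha J_x}e^{i\varphi J_z}$. Conjugation by the diagonal unitary $e^{-i\varphi J_z}\Gamma$ therefore turns $F$ into

$$F=e^{-iX}e^{-iX^T}.\tag{2}$$

This matrix is symmetric, so complex conjugation maps it to its inverse. In particular, the $J_x$–$J_y$ model has an antiunitary symmetry of square one, although Ref. [2] treats it as having none.

The conjugation does not change any $|\psi_m|$, and we use Eq. (2) from now on. The Hermitian matrix $X$ is tridiagonal, with zero diagonal and

$$X_{l+1,l}=\tfrac12t_l\,e^{i[\theta+\mu(l+1/2)]},\qquad t_l=\frac kJ\sqrt{(J-l)(J+l+1)},$$

where $\theta=\varphi/2$. We extend $X$ by zero to the infinite lattice. For half-integer $J$, relabeling the sites by integers only shifts $\theta$.

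### C. The frozen chain

Replacing every $t_l$ by a constant $K$ turns $X$ into $KY$, and $F$ into

$$\mathcal F_K(\theta)=e^{-iKY}e^{-iKY^T}.$$

This is an on-resonance double-kicked rotor, a relative of the self-dual kicked Harper model [8]. Its spectrum $\Sigma_K$ does not depend on real $\theta$, because translation maps $\theta$ to $\theta+\mu$ and $\mathcal F_K$ is norm continuous in $\theta$. Also $\|\mathcal F_K-1\|\le2K$.

Fix a site $m$. Let $\mathbf 1_x$ project on $|l-m|\le x$, and put $\Delta_x=\max_{|l-m|\le x}|t_l-K|$. For $K\le k$, $n\ge1$ and $\|\psi\|\le1$,

$$\|\mathbf 1_x(F-\mathcal F_K)\psi\|\le C\Delta_{x+n}\|\mathbf 1_{x+n}\psi\|+Ce^{-n}.\tag{3}$$

To see this, expand the exponentials. The terms of degree $s\le n$ involve only sites within $x+n$ of $m$, and they differ by at most $2^ssk^{s-1}\Delta_{x+n}/s!$. The remaining terms sum to $O(e^{-n})$.

Next, $|t_l^2-K_m^2|\le C(1+|l-m|)/J$ for all $l$. For $K=K_m$ and $x\ge1$ this gives

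$$\Delta_x\le C\sqrt{x/J}\ \text{ always},\qquad \Delta_x\le Cx/J\ \text{ if }|m|\le(1-\epsilon)J.\tag{4}$$

For integers $d\equiv j\pmod 2$ define the matrices

$$(W_{d,j})_{ll'}=\delta_{l-l',d}\,e^{ij[\theta+\mu(l+l')/2]}.$$

Then $Y=(W_{1,1}+W_{-1,-1})/2$ and $W_{d,j}^T=W_{-d,j}$. The product $W_{d,j}W_{d',j'}$ is a phase times $W_{d+d',j+j'}$. Hence the norm

$$\Big\|\sum u_{d,j}W_{d,j}\Big\|_*=\sum|u_{d,j}|e^{2|d|+2|j|}$$

is submultiplicative. For $|\mathrm{Im}\,\theta|\le2$ it bounds the operator norms on $\ell^1$, $\ell^2$ and $\ell^\infty$, and it gives decay of the entries like $e^{-2|l-l'|}$.

We now apply the tangent map of Ref. [9]. Put $\omega=KE$ and

$$T=\tan\big[\tfrac K2(Y-\tfrac E2)\big],\qquad L=\tfrac2K(T+T^T).$$

Since $e^{-iK(Y-E/2)}=(1-iT)(1+iT)^{-1}$, we have

$$e^{i\omega}\mathcal F_K-1=-iK(1+iT)^{-1}L\,(1+iT^T)^{-1}.\tag{5}$$

To leading order $L=H_0-E$. Here $H_0=Y+Y^T$ is the chain of Ref. [4], whose bond between $l$ and $l+1$ is

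$$h_l=\cos[\theta+\mu(l+\tfrac12)].$$

The longer-range terms in $L$ can be removed exactly.

**Lemma 1.** *There is $k_1>0$ such that, for complex $|K|<k_1$ and $|E|<50$,*

$$A^TLA=H\equiv H_0-E+V,$$

*where $V=\sum_jv_jW_{0,j}$ is diagonal and*

$$\|A-1\|_*\le C|K|^2,\qquad \|V\|_*\le C|K|^2|E|.$$

*Both $A$ and $V$ are holomorphic in $(K,E)$. They are real matrices when $K,E,\theta$ are real.*

The proof is in the Appendix. We choose $k_0\le0.01$ so small that, for $0<|K|\le2k_0$ and $|E|\le22$, we have $\|V\|_*\le1$ and

$$\mathcal F_K-e^{-iKE}=K\,B_1HB_2,\qquad\|B_1^{\pm1}\|_*,\ \|B_2^{\pm1}\|_*\le C.\tag{6}$$

Along a path $K=\omega/E$ with $\omega$ fixed, $dH/dE=-1+\partial_EV-(K/E)\partial_KV$. By Cauchy's estimates and the factor $|E|$ in the bound on $V$, we can also require

$$\|dH/dE+1\|_*\le1/2.\tag{7}$$

Finally, $L$ has Aubry–André self-duality [10]. Let $\theta$ be real. Suppose that $f(u)=\sum_l\xi_le^{ilu}$ converges absolutely on a horizontal line with $|\mathrm{Im}\,u|\le1$, and put $\hat\xi_l=e^{il\theta}f(u+l\mu)$. Substitution shows that $W_{d,j}(\theta)\xi$ has transform $W_{-j,d}(u)\hat\xi$. This exchanges $Y$ and $Y^T$, so

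$$L(\theta)\xi=0\ \Longrightarrow\ L(u)\hat\xi=0.\tag{8}$$

## III. Spreading of the eigenstates

In Secs. III A–C, $0<K\le2k_0$, $E$ is real with $|E|\le21$, and constants depend only on $\kappa$.

### A. Dependence on the phase

Take two solutions $\chi,\chi'$ of $H\chi=0$ with Wronskian $h_l(\chi_l\chi'_{l+1}-\chi_{l+1}\chi'_l)=1$. Put $\Omega_{ab}=\chi_a\chi'_b-\chi_b\chi'_a$. For $a<b$,

$$\Omega_{ab}=\pm\frac{\det H_{[a+1,b-1]}}{h_a\cdots h_{b-1}},\qquad \Omega_{a+1,b+1}(\theta)=\Omega_{ab}(\theta+\mu),\tag{9}$$

where $H_I$ is the restriction of $H$ to an interval $I$. Every solution obeys

$$\Omega_{ab}\chi_l=\Omega_{lb}\chi_a+\Omega_{al}\chi_b.\tag{10}$$

**Lemma 2.** *Let $I$ be an interval with at most $n$ bonds, with $n$ large. Let $\Phi(\theta)$ be a vector whose components are some of the $\Omega_{ab}$ with $a<b$ in $I$. Put $M=\sup_{\mathrm{Im}\,\theta=1/n}|\Phi|$.*

*(i) For $|\mathrm{Im}\,\theta|\le4/n$,*

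$$|\Phi(\theta)|\le\frac{C\max(1,M)}{\min(1,\,n\min_I|h_l(\theta)|)} .$$

*(ii) If $M\ge1$, then $|\Phi|\ge cM$ on some real arc of length $c/n$.*

*(iii) If $M\ge1$ and $R$ is fixed, then $|\Phi|\ge c_RM$ on some horizontal segment of length $R/n$ at a height in $[1/n,2/n]$.*

*Proof.* On $\mathrm{Im}\,\theta=1$ the recurrence gives $|\Phi|\le C^n$. The three-lines theorem then gives $|\Phi|\le C\max(1,M)$ for $1/n\le\mathrm{Im}\,\theta\le4/n$. The mirror strip follows by reality.

To cancel the real poles, take the product over the bonds of $I$,

$$w(\theta)=\prod_l\frac{h_l(\theta)}{h_l(\theta+2i/n)} .$$

Because $|\cos(x+iy)|^2=\cos^2x+\sinh^2y$, we have $|w|\le1$ for $\mathrm{Im}\,\theta\ge-1/n$. For $|\mathrm{Im}\,\theta|\le1/n$ we also have

$$|w|^{-2}\le\prod_l\big(1+Cn^{-2}|h_l|^{-2}\big).$$

By separation, the $(s+1)$th smallest $|h_l|$ is at least $cs/n$. Hence $|w|\ge c\min(1,n\min|h_l|)$. The maximum principle for $w\Phi$ proves (i).

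Now let $|\Phi(\theta_*+i/n)|=M\ge1$, and let $e$ be the unit vector along $\Phi$ at that point. The function

$$g(z)=M^{-1}\big(w\langle e,\Phi\rangle\big)(\theta_*+z/n)$$

is holomorphic on $-1<\mathrm{Im}\,z<4$, with $|g|\le C$ and $|g(i)|\ge c$. All functions with these properties form a compact family, by Montel's theorem.

Each member has isolated zeros. It is therefore bounded away from zero on some real interval, and on some segment $[0,R]+iy$ with $1\le y\le2$. Such bounds persist for nearby members, so compactness makes them uniform. Since $|\Phi|\ge M|g|$, this proves (ii) and (iii). ∎

### B. Polynomial growth on the spectrum

Define

$$M_n=\max_{1\le b\le n}\ \sup_{\mathrm{Im}\,\theta=1/n}|\Omega_{0b}(\theta)| .$$

Since $\Omega_{01}=1/h_0$, we have $M_n\ge1$ for $n\ge2$.

**Lemma 3.** *There is $\tau$ such that $M_n\le Cn^\tau$ whenever $e^{-iKE}\in\Sigma_K$.*

*Proof.* At the phase $\theta_0=(\pi+\mu)/2$ the bond $h_{-1}$ vanishes. For a dense set of $\lambda\in\Sigma_K$, the equation $\mathcal F_K(\theta_0)\phi=\lambda\phi$ has a nonzero polynomially bounded solution. This is Shnol's theorem: with $\mathsf P$ the spectral resolution, differentiate the measures $\langle l|d\mathsf P|l'\rangle$ with respect to $\sum_l(1+l^2)^{-1}\langle l|d\mathsf P|l\rangle$. Each $M_n$ is continuous in $E$, so it suffices to treat these $\lambda$.

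The sequence $B_2\phi$ is annihilated by $H(\theta_0)$. So are its restrictions to $l\ge0$ and $l<0$. Multiply a nonzero one of these by $A$. The result $\xi$ solves $L(\theta_0)\xi=0$, grows at most polynomially on one side, and decays exponentially on the other.

Its Fourier series converges, and is not identically zero, on each line $\mathrm{Im}\,u=y$ with $0<y\le1$, or else on each line $\mathrm{Im}\,u=-y$. Apply Eq. (8), multiply by $A(u)^{-1}$, and conjugate if necessary. We conclude that *at every height $y\in(0,1]$ there is a phase at which $H\chi=0$ has a nonzero bounded solution.*

Put $n_1=\lceil0.9n\rceil$. By Lemma 2(i),

$$|\Omega_{0b}|\le CM_{n_1}\qquad(b\le n_1,\ \ 1/n\le\mathrm{Im}\,\theta\le2/n).\tag{11}$$

We claim that $M_n\le CM_{n_1}$. This follows from Eq. (11) if the maximum defining $M_n$ is attained at some $b\le n_1$. Suppose instead that it is attained at $b>n_1$.

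By Lemma 2(iii), $|\Omega_{0b}|\ge c_RM_n$ on a segment of length $R/n$. Take a bounded solution $\chi$ at a phase $\theta$ of the same height. By density, for a suitable fixed $R$, every site $l$ has an $a$ with $0.4n\le l-a\le0.5n$ such that $\theta+a\mu$ lies in this segment. Both $l-a$ and $a+b-l$ then lie in $(0,0.6n]$. Equations (10) and (11) give

$$c_RM_n|\chi_l|\le CM_{n_1}\|\chi\|_\infty .$$

Taking the supremum over $l$ proves the claim. Iterating it $O(\ln n)$ times proves the lemma. ∎

The use of a large determinant to bound a solution in the middle of a box comes from localization theory [11]. Here it is applied at a complex phase, where it reaches every site.

### C. Amplitude bound for the frozen chain

**Proposition 1.** *There is $\nu\in(0,1)$ such that, for real $\theta$, $|\lambda|=1$ and $\|\phi\|\le1$,*

$$\|\phi\|_\infty\le C\big(K^{-1}\|(\mathcal F_K-\lambda)\phi\|\big)^\nu .$$

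*Proof.* We show that solutions gain a fixed factor of mass on many scales, as in power-law subordinacy theory [12]. First let $e^{-iKE}\in\Sigma_K$. Put

$$Z_I(\theta)=\Big(\sum_{a<b\in I}|\Omega_{ab}|^2\Big)^{1/2},\qquad Z_n=\sup_{\mathrm{Im}\,\theta=1/n}Z_{[0,n]}.$$

Lemma 3 gives $1\le Z_n\le Cn^{\tau+1}$. By Lemma 2(ii) and density, there is an integer $R$ such that, for real $\theta$,

$$Z_{I'}(\theta)\ge cZ_n\tag{12}$$

on every interval $I'$ with at least $Rn$ sites and no zero bond.

On an interval $I$ without zero bonds, the real solutions form a plane. Consider the quadratic form $Q_I(\chi)=\sum_{l\in I}\chi_l^2$ on it. By the Cauchy–Binet formula, its determinant in a basis of unit Wronskian is $Z_I^2$. If $I'\subset I$, both eigenvalues of $Q_I$ relative to $Q_{I'}$ are at least one. Therefore

$$Q_I\le(Z_I/Z_{I'})^2\,Q_{I'}.\tag{13}$$

Take $\Lambda_s=[-n_s,n_s]$ with $n_{s+1}=(2R+1)n_s$ and $n_0$ a large constant. Write $z_s=Z_{2n_s}$.

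Cut $\Lambda_{s+1}$ at its weakest bond. By separation, all other bonds have modulus at least $c/n_{s+1}$. Lemma 2(i) then gives $Z_I\le Cz_{s+1}$ for each of the two pieces $I$. A piece that meets $\Lambda_s$ contains a whole component $I'$ of $\Lambda_{s+1}\setminus\Lambda_s$, and Eq. (12) gives $Z_{I'}\ge cz_s$.

It follows that $z_{s+1}\ge cz_s$. Summing Eq. (13) over these pieces gives, for every solution on $\Lambda_{s+1}$,

$$Q_{\Lambda_s}\le C(z_{s+1}/z_s)^2\,(Q_{\Lambda_{s+1}}-Q_{\Lambda_s}).$$

The numbers $\ln(z_{s+1}/z_s)$ are bounded below, and their averages are bounded above because $Z_n$ grows polynomially. So at least half of the first $S$ of them are bounded by a constant, for every $S$. At each such scale the mass grows by a factor $1+c$. Hence a solution on $\Lambda=[-n,n]$, with $n=n_S$, satisfies

$$|\chi_0|\le Cn^{-c}\|\chi\|_{\ell^2(\Lambda)}.\tag{14}$$

Complex solutions are handled by taking real and imaginary parts.

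Now let $\chi\in\ell^2$ be arbitrary, and put $g=H\chi$. Let $(a,a+1)$ be the weakest bond of $\Lambda$. Define

$$\zeta_l=\sum_{a<l'<l}\Omega_{l'l}\,g_{l'}\quad(l>a),\qquad \zeta_l=\sum_{l<l'\le a}\Omega_{ll'}\,g_{l'}\quad(l\le a).$$

Then $H\zeta=g$ in the interior of $\Lambda$. No term crosses the weakest bond, so Lemma 2(i) gives $\|\zeta\|\le Cn^{\tau+1}\|g\|$. Apply Eq. (14) to $\chi-\zeta$ and translate the origin:

$$\|\chi\|_\infty\le Cn^{-c}\|\chi\|+Cn^{\tau+1}\|H\chi\|.\tag{15}$$

Finally, let $t=K^{-1}\|(\mathcal F_K-\lambda)\phi\|$. We may assume $t<1$, and we first take $t>0$. If $\mathrm{dist}(\lambda,\Sigma_K)\ge K\sqrt t$, then $\|\phi\|\le\sqrt t$.

Otherwise, replace $\lambda$ by the nearest point $e^{-iKE}$ of $\Sigma_K$, where $|E|\le\pi$. By Eq. (6), $\chi=B_2\phi$ satisfies $\|\chi\|\le C$ and $\|H\chi\|\le C\sqrt t$. Equation (15), with $n$ comparable to $t^{-1/(4\tau+4)}$, proves the bound. For $t=0$, let $n\to\infty$ in Eq. (15). ∎

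### D. Proof of Theorem 1(a)

Let $\psi$ be any unit vector with $\|(F-\lambda)\psi\|\le\delta$. Let $\zeta$ be the diagonal cutoff $\zeta_l=\max(0,1-J^{-1/3}|l-m|)$, and take $K=K_m$. Then

$$\|[\mathcal F_K,\zeta]\|\le2K\|[Y,\zeta]\|\le CJ^{-1/3}.$$

Together with Eqs. (3) and (4) at $x=n=\lceil J^{1/3}\rceil$, this gives

$$\|(\mathcal F_K-\lambda)\zeta\psi\|\le\delta+CJ^{-1/3}.\tag{16}$$

If $0<K_m\le k_0$, Proposition 1 yields

$$|\psi_m|\le C\big[(\delta+J^{-1/3})/K_m\big]^\nu.\tag{17}$$

For an eigenstate, $\delta=0$. Equation (17) then proves Theorem 1(a), with $d_*=2\nu/3$, at the sites where $K_m\ge\epsilon/4$.

If $K_m<\epsilon/4$, then $|\lambda-1|\ge2\epsilon/\pi$ while $\|\mathcal F_K-1\|\le\epsilon/2$. Equation (16) then gives $|\psi_m|\le CJ^{-1/3}$ directly. ∎

## IV. Confinement of the eigenstates

Fix $\omega$ with $|\omega|\ge\epsilon$. Constants may now depend on $k,\epsilon,p$. As the site $m$ varies, the effective energy $E=\omega/K_m$ drifts, just as it would in an electric field. We show that it almost always lies in a usable gap.

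### A. Gaps of the frozen chain

Let $\mathcal I$ be the interval of real $E$ with $0<\omega/E\le k_0$ and $|E|\le20$. Write $H(E)$ for the chain at $K=\omega/E$. Equation (7) holds in a complex neighborhood of $\mathcal I$ of fixed radius.

**Proposition 2.** *Let $J$ be large and $J^{-1}\le\delta\le J^{-1/2}$. There is a set $\mathcal B\subset\mathcal I$ with*

$$|\mathcal B|\le C\big(J^{-1/3}\ln^2J+\delta J^{1/3}\ln J\big)$$

*such that the following holds for $E\in\mathcal I\setminus\mathcal B$ and every real $\theta$. The resolvent $\mathcal G=(\mathcal F_K-e^{-i\omega})^{-1}$ exists, and*

$$\|\mathcal G\|\le C/\delta,\qquad|\mathcal G_{ll'}|\le CJ^{-p-1}\quad\text{for }|l-l'|\ge CJ^{1/3}.\tag{18}$$

*The constants do not depend on $\delta$.*

*Proof.* **Step 1: a weak-type estimate.** For every finite interval $I$ and every real phase,

$$\big|\{E\in\mathcal I:|H_I(E)^{-1}(l,l')|>t\}\big|\le C/t.\tag{19}$$

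This is a version of Boole's inequality, familiar from Ref. [13]. By polarization it suffices to treat $g(E)=\langle e,H_I(E)^{-1}e\rangle$ for a real unit vector $e$.

Equation (7) gives $\mathrm{Im}\,H_I\le-\frac12\mathrm{Im}\,E$ above the real axis. There $\mathrm{Im}\,g>0$ and $|g|\le2/\mathrm{Im}\,E$. Cover $\mathcal I$ by the middle halves of the diameters of boundedly many upper half-discs of fixed radius.

In each half-disc, consider the harmonic measure of $\{x\in\mathbb R:|x|>t\}$ seen from the point $g(E)$. It is a bounded nonnegative harmonic function of $E$. It is at most $C/t$ at a fixed interior point, and it has boundary value one wherever $|g|>t$. The Poisson formula gives Eq. (19).

**Step 2: weak bonds.** Work at the phase $\theta_0$, where $|h_l|=|\sin(l+1)\mu|$. Put

$$P=p+\tau+3,\qquad \ell=J^{1/3}/\ln J,\qquad r=\lceil(P+1)\ln J\rceil .$$

By density, for some $n$ comparable to $J^{1/3}$ there are indices $1\le a_1<\dots<a_r\le n-2$ with $|h_{a_s}|\le1/\ell$. Put $a_0=0$, $a_{r+1}=n-1$ and $G^{(s)}=H_{[1,a_s]}^{-1}$. Cramer's rule and Eq. (9) give

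$$\frac1{|\Omega_{0n}|}\le|G^{(r+1)}(1,n-1)|=\prod_{s=1}^{r+1}|G^{(s)}(a_{s-1}+1,a_s)|\ \prod_{s=1}^r|h_{a_s}| .$$

By Eq. (19), each factor in the first product is at most $\ell/e$ outside a set of total measure $Cr/\ell$. Outside that set,

$$|\Omega_{0n}(\theta_0)|\ge e^r/\ell\ge J^P.\tag{20}$$

**Step 3: stability in $E$.** By Eq. (7), the eigenvalues $x_s(E)$ of $H_{[1,n-1]}$ decrease at speeds in $[1/2,3/2]$. The set where some $|x_s|<\delta$ has measure at most $4n\delta$. On its complement, the integral of $\sum_s|x_s|^{-1}$ is at most $Cn\ln J$. Thus

$$\sum_s|x_s|^{-1}\le\frac1{3\delta}\tag{21}$$

outside a set of measure $Cn\delta\ln J$. Let $\mathcal B$ be the set where Eq. (20) or Eq. (21) fails. It has the stated measure.

Let $E\in\mathcal I\setminus\mathcal B$ and $|E'-E|\le\delta$. By Eq. (21), the determinant in Eq. (9) retains at least half of its modulus at $E'$. So $|\Omega_{0n}(\theta_0)|\ge J^P/2$ there.

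If $e^{-i\omega}$ belonged to $\Sigma_{\omega/E'}$, Lemmas 2(i) and 3 would bound the same quantity by $Cn^\tau$, since $|h_l(\theta_0)|\ge\kappa/n$ for $0\le l<n$. This is impossible for large $J$. Hence $H(E')$ is invertible on the whole lattice, for all these $E'$ and every real phase.

For a unit vector $e$, the function $g=\langle e,H^{-1}e\rangle$ obeys $g'\ge g^2/2$ by Eq. (7). It stays finite on $[E-\delta,E+\delta]$, which forces $|g(E)|\le2/\delta$. Thus $G=H(E)^{-1}$ satisfies $\|G\|\le2/\delta$.

**Step 4: decay.** Equation (20) and Lemma 2(i),(ii) give a real arc of length $c/n$ on which $|\Omega_{0n}|\ge cJ^P$. Take a real phase with no zero bond. By density, whenever $l'-l\ge Cn$ there are $l\le a<b\le l'$ with $|\Omega_{ab}|\ge cJ^P$.

Write $G_{ll'}=u_l^-u_{l'}^+$ for $l\le l'$, where $u^\pm$ are the decaying solutions, with Wronskian $\pm1$. Then

$$|u_b^-u_a^+|\ge|\Omega_{ab}|-|G_{ab}|,\qquad G_{ll'}\,u_b^-u_a^+=G_{la}G_{bl'} .$$

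Since $\|G\|\le2J$, we obtain $|G_{ll'}|\le CJ^{2-P}$. Continuity extends this to all real phases.

Finally, $K\ge\epsilon/20$ on $\mathcal I$, and the factors in Eq. (6) have exponentially decaying entries. This gives Eq. (18). ∎

Equation (18) also holds when $K\le k_0$ and $|\omega|\ge20K$. In the norm $\sum|u_{d,j}|e^{|d|}$ we then have

$$\|\mathcal F_K-1\|\le e^{2eK}-1\le6K\le\tfrac12|e^{-i\omega}-1|,$$

and a Neumann series suffices.

### B. Proof of Theorem 1(b)

Take $\delta=C_1J^{-2/3}\ln J$, with $C_1$ fixed below. Then $|\mathcal B|\le CJ^{-1/3}\ln^2J$.

For $m\in\mathcal C_\epsilon$, let $m'$ be its neighbor farther from the equator. If $K_{m'}\le|\omega|/20$, choose $K=K_{m'}$.

Otherwise, the map $K\mapsto\omega/K$ sends $[K_{m'},K_m]$ to a subinterval of $\mathcal I$ of length at least $c/J$. Within one hemisphere these subintervals have disjoint interiors. Hence at most $CJ|\mathcal B|\le CJ^{2/3}\ln^2J$ of them are contained in $\mathcal B$. The corresponding sites are the exceptional ones.

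At every other site there is a $K\le K_m$ with $K_m-K\le C/J$ for which Eq. (18) holds. The eigenvalue equation reads

$$\psi=\mathcal G\,(\mathcal F_K-F)\psi .$$

The vector $(\mathcal F_K-F)\psi$ has $\ell^1$ norm at most $CJ^{1/2}$. Let $n'$ be an integer of order $J^{1/3}$ beyond which the decay in Eq. (18) holds. For $x\le J$, Eqs. (3) and (18) give

$$\|\mathbf 1_x\psi\|\le C\delta^{-1}\Delta_{x+2n'}\|\mathbf 1_{x+2n'}\psi\|+CJ^{-p}.$$

For $x\le2n'\lceil p\ln J\rceil$, Eq. (4) gives $\Delta_{x+2n'}\le CJ^{-2/3}\ln J$. Choose $C_1$ so that the coefficient on the right is at most $1/e$. Iterating $\lceil p\ln J\rceil$ times from $x=0$ yields $|\psi_m|\le CJ^{-p}$. ∎

## V. Averages over the Floquet eigenstates

We now prove Theorem 2. We first check that quasienergies near zero carry little weight.

Let $Q$ be the spectral projector of $F$ on $|\omega|<\epsilon$. Apply Eq. (17) to the normalized vector $Q|m\rangle$, with $\lambda=1$ and $\delta=\epsilon$. For $m\in\mathcal C$ with $K_m\ge\sqrt\epsilon$, and large $J$, it gives

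$$\langle m|Q|m\rangle\le C\epsilon^\nu,$$

with $C$ independent of $\epsilon$. The sites with $K_m<\sqrt\epsilon$ form a fraction $O(\epsilon)$ of all sites.

Let $w_\psi$ be the weight of $\psi$ in $\mathcal C_\epsilon$ if $|\omega|\ge\epsilon$, and zero otherwise. Completeness of the eigenbasis gives

$$\liminf_{J\to\infty}\langle w_\psi\rangle\ge\rho-C\epsilon^\nu.\tag{22}$$

Theorem 1(a) gives $D_1^\psi\ge w_\psi d_*-o(1)$. By Theorem 1(b) with $p=1$, a weight $w_\psi-O(1/J)$ sits on at most $CJ^{2/3}\ln^2J$ sites. Bounding the entropy separately on these sites and on the rest, we obtain

$$w_\psi d_*-o(1)\le D_1^\psi\le1-w_\psi/3+o(1).\tag{23}$$

The Cauchy–Schwarz inequality on the same sites gives

$$P_2\ge c\,(w_\psi-C/J)_+^2\,J^{-2/3}/\ln^2J .$$

Average this bound at a fixed small $\epsilon$. Average Eq. (23) and let $\epsilon\to0$. Since $D_q^\psi$ is nonincreasing in $q$, part (a) follows.

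If $k\le k_0$, then $\rho=1$. By Eq. (22) and Markov's inequality, $w_\psi\ge1-\epsilon^{\nu/2}$ for all but a fraction $O(\epsilon^{\nu/2})$ of the eigenstates. For these states, Eq. (23) gives the upper bound in part (b).

Theorem 1(a) now covers every site. So $P_q\le(CJ^{-d_*})^{q-1}$ for $q>1$, which gives the lower bound, including at $q=1$ by continuity. Letting $\epsilon\to0$ slowly with $J$ completes the proof. ∎

The results also apply to the conventions of Ref. [2]. Passing to a parity sector of the $J_x$–$J_x$ model changes each entropy by at most $\ln2$. Each sector carries half of the trace of the projector on $\mathcal C_\epsilon$, so Eq. (22) holds within it. The constants are uniform for $k$ in compact subsets of $(0,\infty)$, so the bounds survive averaging over a range of $\alpha J$.

## VI. Concluding remarks

We have proved that the Floquet eigenstates of the DKTM are fractal, in the sense $0<D_1<1$, at every kick strength. This includes the regimes $\alpha J\approx1$ and $\alpha J\approx10$ of Ref. [2]. For weak kicks we have proved $0<D_2\le2/3$ for almost all individual eigenstates. In that regime the eigenstates are therefore not asymptotically localized, whatever their appearance at moderate $J$.

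Theorem 1(b) also limits the analogy with the Anderson transition. A state at that transition is expected to have a typical intensity equal to a fixed power of the system size. Here, on all but a vanishing fraction of the sites of $\mathcal C_\epsilon$, the intensity is smaller than any prescribed power.

Three questions remain open.

1. The constant $k_0$ is small and we have not estimated it. For $k>k_0$ we have not proved $D_2>0$.
2. We have not determined $D_2$. Heuristically, the drift $\ell/J$ across $\ell$ sites matches the typical bandwidth $\ell^{-2}$ at $\ell\sim J^{1/3}$. If distant windows of this length do not resonate, one expects $D_2\le1/3$, in agreement with all values in Ref. [2]. We have not excluded such resonances.
3. We have not tested the finite-size exponent $\gamma=D_2/\beta$ proposed in Ref. [2] for the variance of $\ln P_2$. Equation (2) does show that both dynamical models have $\beta=1$. The different exponents fitted for them cannot be due to broken time-reversal symmetry.

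## Appendix: Construction of the normal form

We prove Lemma 1 by a Newton iteration of KAM type. The linear step is related to Riedel's recurrences in the rotation algebra [14].

Write $U=\sum u_{d,j}W_{d,j}$ and $U_d(v)=\sum_ju_{d,j}e^{ijv}$. For $0\le t\le1$ put

$$|U_d|_t=\sum_j|u_{d,j}|e^{(2+t)|j|},\qquad\|U\|_t=\sum_d|U_d|_t\,e^{(\sigma+t)|d|},$$

where $\sigma\ge2$ is chosen below. Products are given by

$$(UU')_d(v)=\sum_{d_1+d_2=d}U_{d_1}(v+\mu d_2/2)\,U'_{d_2}(v-\mu d_1/2).$$

Call $U$ *even* if $U_{-d}(v)=U_d(-v)$. Products and transposes of even elements are even. The element $L$ is even and symmetric, and $\|L-H_0+E\|_1\le C_\sigma|K|^2$ for small $K$.

### 1. The linear step

Let $H=H_0+B$, with $B$ diagonal, even and $\|B\|_t\le51$. Let $R$ be even and symmetric, so that each $R_d(v)$ is an even function. We construct an even $a$ and an even diagonal $B'$ with

$$Ha+a^TH+R=B',\qquad\|a\|_{t-\varepsilon}+\|B'\|_{t-\varepsilon}\le C\varepsilon^{-2}\|R\|_t.\tag{A1}$$

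Let $\mathrm{Ev}$ denote the even part in $v$. The $d$th component of $Ha+a^TH$ is $2\,\mathrm{Ev}(Ha)_d$. For $d\ge1$, the equation therefore reads

$$\mathrm{Ev}\big[\cos(v+\phi)\,a_{d-1}(v-\mu/2)\big]=f_d(v),\qquad\phi=\mu(d-1)/2,$$

where

$$f_d=-\tfrac12R_d-\mathrm{Ev}\big[B(v+\tfrac{\mu d}2)\,a_d(v)+\cos(v+\tfrac{\mu(d+1)}2)\,a_{d+1}(v+\tfrac\mu2)\big].$$

Suppose first that $R$ has finite range. Set $a_d=0$ for large $d$ and solve downward. For $d\ge2$ take

$$a_{d-1}(v-\mu/2)=\frac{2f_d(v)\sin(\phi-v)}{\sin2\phi}.$$

This is a solution because $2\cos(v+\phi)\sin(\phi-v)=\sin2\phi-\sin2v$. Its harmonics have the required parity. Hence, for $n\ge1$,

$$|a_n|_t\le\frac{C}{|\sin n\mu|}\big(|R_{n+1}|_t+|a_{n+1}|_t+|a_{n+2}|_t\big).$$

Iterating this inequality for $|a_n|_t+|a_{n+1}|_t$ gives

$$|a_n|_t\le\sum_{d>n}|R_d|_t\prod_{l=n}^{d-1}\frac{C}{|\sin l\mu|}.$$

Consider the $q=d-n$ divisors in the product. The smallest is at least $\kappa/d$. By separation, the $(s+1)$th smallest is at least $s\kappa/(\pi q)$. The product of their reciprocals is therefore at most

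$$\frac d\kappa\,\frac{(\pi q/\kappa)^{q-1}}{(q-1)!}\le d\,(\pi e/\kappa)^q .$$

It follows that $|a_n|_t\le\sum_{d>n}d\,C_2^{d-n}|R_d|_t$, with $C_2$ depending only on $\kappa$. Choose $e^\sigma\ge2C_2$. Then

$$\sum_{n\ge1}|a_n|_t\,e^{(\sigma+t-\varepsilon)n}\le C\varepsilon^{-1}\|R\|_t .$$

For $d=1$ and an even function $a_0$, the equation is

$$\tfrac12\big[a_0(v-\mu/2)+a_0(v+\mu/2)\big]=f_1(v)/\cos v .$$

The function $f_1$ is a sum of terms $\cos jv$ with $j$ odd. Each is divisible by $\cos v$, and the division is bounded in $|\cdot|_t$. We then divide the $j$th Fourier coefficient by $\cos(j\mu/2)$. For $j\ne0$ this has modulus at least $\kappa/(2|j|)$, which costs one more factor $C/\varepsilon$.

Define $a_{-d}(v)=a_d(-v)$. The equations for $d<0$ hold by symmetry, and the component $d=0$ defines $B'$. This proves Eq. (A1) for $R$ of finite range. The construction is linear in $R$ and extends to all $R$ by continuity.

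### 2. Iteration

With $a$ as above,

$$(1+a)^T(H+R)(1+a)=H+B'+R^+,$$

where

$$R^+=a^THa+a^TR+Ra+a^TRa .$$

The new remainder is even and symmetric. If $\|R\|_t\le1$, it obeys $\|R^+\|_{t-\varepsilon}\le C\varepsilon^{-4}\|R\|_t^2$.

Start from $B=-E$, $R=L-H_0+E$ and $t=1$. Use $\varepsilon=2^{-n}$ at step $n\ge1$. The remainder norms satisfy $e_{n+1}\le C16^ne_n^2$, with $e_1\le C|K|^2$. For small $K$, induction gives $e_n\le32^{1-n}e_1$.

The norms of the corrections $a$ and $B'$ thus sum to $O(|K|^2)$. In particular, $\|B\|\le51$ throughout. The product of the factors $1+a$ converges to $A$, and the sum of the $B'$ converges to $V$. Both converge in $\|\cdot\|_0$, which dominates $\|\cdot\|_*$. Each step preserves reality and holomorphic dependence on $(K,E)$.

It remains to obtain the factor $|E|$ in the bound on $V$. Let $\mathsf S$ multiply $W_{d,j}$ by $(-1)^d$. Then $L(K,-E)=-\mathsf SL(K,E)$. Under $(H,R)\mapsto(-\mathsf SH,-\mathsf SR)$, the formulas above give $a\mapsto\mathsf Sa$ and $B'\mapsto-B'$. Hence $V$ is odd in $E$, and Schwarz's lemma gives $\|V\|_*\le C|K|^2|E|$. ∎
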